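# Charged Higgs boson pair production in photon-photon collisions beyond one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** The process $\gamma\gamma\to H^+H^-$ is studied beyond the one-loop level in the two Higgs doublet model (2HDM). All electroweak (EW) corrections of order $\alpha^nL^{2n}$ and $\alpha^nL^{2n-1}$ are summed in closed form, where $L$ is a logarithm of a ratio of $\sqrt s$, $m_{H^\pm}$ and $m_W$. The dependence on the velocity and angle of the charged Higgs bosons is kept, and soft and hard photon radiation is included. The two-loop logarithms are given explicitly. At first order, the formula reproduces the energy dependence of the complete one-loop calculation to about 0.2 percentage points in the cases compared. After matching to that calculation, the relative correction for opposite photon helicities at $\sqrt s=3$ TeV changes from $-31.3\%$ to $-27.5\%$ in the non-alignment scenario and from $-32.9\%$ to $-28.4\%$ in the low-$m_H$ scenario. The cross sections are thus 5–7% larger than at one loop.

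## I. Introduction

The discovery of the 125 GeV Higgs boson left open how many scalar doublets exist. A second doublet, as in the 2HDM [1], brings a charged scalar $H^\pm$. A photon collider is well suited to study this particle, because the lowest-order rate of $\gamma\gamma\to H^+H^-$ depends only on its charge and mass. Information on the rest of the Higgs sector enters through loops. It can be extracted only if the larger, universal gauge corrections are under control.

The Yukawa and squark corrections to this process were computed in Refs. [2,3]. Demirci [4] obtained the complete next-to-leading order (NLO) EW correction in the 2HDM, including soft and hard photons. It reaches about $-30\%$ at 3 TeV, so higher orders cannot be ignored. To our knowledge, no EW prediction beyond one loop is available for this channel.

The methods for treating EW Sudakov logarithms are well developed [5–9]. They have been applied to scalar pairs in $e^+e^-$ collisions [10] and automated for diboson production [11], and the two-loop logarithms were recently revisited in Ref. [12]. Two lines of work are closest to ours:

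- The annihilation of heavy multiplets into photons has been resummed for particles at rest [13]. In that limit the angle-dependent mixing of isospin amplitudes found below is absent.
- Fadin, Lipatov, Martin and Melles [5] showed, at double-logarithmic accuracy, that a photon radiated with transverse momentum above $m_W$ carries a Sudakov factor of its own. The extension to subleading logarithms in Ref. [6] takes the photon resolution below $m_W$, so it does not cover the photon-inclusive observable of Ref. [4].

In the present work, the leading (LL) and next-to-leading (NLL) logarithms of that observable are summed to all orders. The factorization theorems and anomalous dimensions are taken from the literature. The new results are the solution for this process at arbitrary relativistic velocity, the inclusion of unrestricted photon radiation at NLL, and the matched predictions. The main formula is Eq. (4.16).

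Section II recalls the required parts of the 2HDM. Section III fixes the observable, the accuracy and the parameters. The cross section is derived in Sec. IV and evaluated in Sec. V. Section VI concludes.

## II. Review of the two Higgs doublet model

We consider the CP-conserving 2HDM with a softly broken $Z_2$ symmetry. The doublets $\Phi_{1,2}$ have isospin and hypercharge $1/2$, and

$$H^+=-s_\beta\,\phi_1^++c_\beta\,\phi_2^+ ,\qquad m\equiv m_{H^\pm}. \tag{2.1}$$

Each fermion couples to only one doublet. The Yukawa part of the scalar anomalous dimension is therefore diagonal in the basis $\Phi_{1,2}$:

$$\gamma_j=\sum_{f\ \text{coupled to}\ \Phi_j}\frac{N_c^f\,y_f^2}{16\pi^2}. \tag{2.2}$$

Quartic couplings do not contribute to it at one loop. If $m\gg m_W$ and the quartic couplings are perturbative, $H^\pm$ belongs to a heavy doublet whose mass splittings are of order $v^2/m$ [14].

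We write $a=\alpha/4\pi$, $a_2=a/s_W^2$, $a_1=a/c_W^2$ and $a_Z=a_1+a_2-4a$. With $\ell=\ln(\mu^2/m_W^2)$, the couplings obey $da_i/d\ell=-b_ia_i^2$, where

$$(b_2,b_1)=\left(\tfrac{19}{6},-\tfrac{41}{6}\right)\ \ \text{for }\mu<m,\qquad (b_2,b_1)=(3,-7)\ \ \text{for }\mu>m. \tag{2.3}$$

## III. Parameter setting

### A. Observable and accuracy

As in Ref. [4], $H^\pm$ is treated as stable, photon radiation is summed over, and real $W$ and $Z$ emission is excluded. Beyond NLO, a radiated photon is understood to include its conversions into light pairs of mass below $m_W$.

We take $s\gg m_W^2$ and $m\gtrsim m_W$, at fixed scattering angle and away from the Coulomb region at threshold. Define

$$L=\ln\frac{s}{m_W^2},\qquad L_m=\ln\frac{s}{m^2},\qquad \ell_m=L-L_m,\qquad \ell_Z=\ln\frac{m_Z^2}{m_W^2}. \tag{3.1}$$

By NLL accuracy we mean all terms $\alpha^nL^{2n}$ and $\alpha^nL^{2n-1}$, where each $L$ may also be $L_m$ or $\ell_m$. Yukawa and quartic couplings are counted as $y_f^2\sim\lambda_i\sim4\pi\alpha$. The top quark and the light Higgs boson are assigned to the scale $m_W$, and the other scalars to the scale $m$. Both $s\sim m^2$ and $s\gg m^2$ are covered.

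### B. Benchmark points

We use three points of Ref. [4], which are drawn from the scenarios of Ref. [15].

| Point | Scenario | Type | $\tan\beta$ | Varied neutral mass | $m$ (GeV) |
|---|---|---|---|---|---|
| BP1 | non-alignment | I | 10 | $m_{H^0}=200$ GeV | 401.25 |
| BP2 | short cascade | I | 2 | $m_{H^0}=250$ GeV | 250 |
| BP4 | low-$m_H$ | II | 1.5 | $m_{h^0}=65$ GeV | 554.4 |

The scalar mass splittings at these points are sizeable. They enter our predictions at one loop, through the matching to NLO.

## IV. The cross section beyond one loop: theoretical setup

For $\gamma(p_1)\gamma(p_2)\to H^+(k_3)H^-(k_4)$, let

$$r=\frac{m^2}{s},\quad \beta_H=\sqrt{1-4r},\quad \chi=\ln\frac{1+\beta_H}{1-\beta_H},\quad \kappa=\frac{1+\beta_H^2}{2\beta_H},\quad \omega=\kappa\chi-1, \tag{4.1}$$

$$x=\frac{2p_1\cdot k_3}{s},\quad \bar x=1-x,\quad y=\bar x-x=\beta_H\cos\theta,\quad \eta=\ln\frac{\bar x}{x},\quad d=\ln\frac{x\bar x}{r}-\kappa\chi. \tag{4.2}$$

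For $s\gg m^2$ one has $\omega\to L_m-1$ and $d\to\ln x\bar x$. Thus $d$ never contains a large logarithm.

### A. Leading order calculation

Above the weak scale, a photon is the combination $s_WW^3+c_WB$. We therefore need the amplitude for two arbitrary gauge bosons. Let $G_{1,2}$ be their generators, including the couplings, and choose polarization vectors transverse to the beams.

The contact and $s$-channel diagrams give $\boldsymbol\varepsilon_1\cdot\boldsymbol\varepsilon_2\,(\{G_1,G_2\}+y[G_1,G_2])$. Adding the two scalar exchanges yields the known factorized form [16]

$$\mathcal M_0=\left[2\,\boldsymbol\varepsilon_1\cdot\boldsymbol\varepsilon_2-\frac{4(\boldsymbol\varepsilon_1\cdot\mathbf k_3)(\boldsymbol\varepsilon_2\cdot\mathbf k_3)}{x\bar xs}\right]\left(\bar x\,G_1G_2+x\,G_2G_1\right). \tag{4.3}$$

For two photons this gives

$$\frac{d\sigma^\lambda_{\rm LO}}{dx}=\frac{4\pi\alpha^2}{s}h_\lambda^2,\qquad h_{++}=\frac{r}{x\bar x},\qquad h_{+-}=1-\frac{r}{x\bar x}. \tag{4.4}$$

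The channels $BB$, $W^3B$, $BW^3$ and $W^3W^3$ each supply one quarter of the amplitude.

In the $W^aW^b$ channel there are two isospin structures,

$$O_0=\tfrac12\{t^a,t^b\}=\tfrac14\delta^{ab},\qquad O_1=\tfrac12[t^a,t^b].$$

They have $s$-channel Casimir $C_s=0$ and $2$, respectively. By Eq. (4.3), their Born coefficients are $(1,y)$ for every helicity.

For $s\gg m^2$, the $++$ Born amplitude is power suppressed, and the leading-power analysis below does not apply to it. In that limit the unpolarized cross section is determined by the $+-$ mode.

### B. Virtual corrections

We use the factorization of Ref. [9]. The amplitude is matched onto the unbroken effective theory at $\mu=\sqrt s$, evolved by $d\mathcal M/d\ln\mu=\Gamma\mathcal M$, and matched onto QED at $\mu=m_W$.

For each gauge factor with coupling $a_i$, and for $\mu<m$, the one-loop anomalous dimension is [17]

$$\begin{aligned}\Gamma=4a_i\Big[&\,T_1\!\cdot\!T_2\Big(\ln\frac{\mu^2}{s}+i\pi\Big)-T_3\!\cdot\!T_4\,\kappa(\chi-i\pi)\\&+\sum_{j=1,2}\sum_{I=3,4}T_j\!\cdot\!T_I\ln\frac{m\mu}{2p_j\cdot k_I}-C_H\Big]-n_ib_ia_i .\end{aligned} \tag{4.5}$$

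Here $n_i$ counts the external gauge bosons of that factor, and $C_H=3/4$ for SU(2) and $1/4$ for U(1).

The last term equals $n_i\,d\ln g_i/d\ln\mu$. It converts the Born couplings into those at $m_W$, where $gs_W=g'c_W=e$. The on-shell photon normalization then turns $e^2/4\pi$ into $\alpha(0)$. We omit this term from now on.

Put $\Omega=\omega-i\pi\kappa$ and $D=d+i\pi\kappa$. In every channel the remaining terms take the form

$$\Gamma=(3a_2+a_1)\,\Omega+4a_2\,\Delta . \tag{4.6}$$

**The $BB$ channel.** Only $T_3\cdot T_4=-C_H$ is nonzero, so $\Delta=0$.

**The $WB$ channel.** Isospin conservation gives $T_1\cdot T_3=T_1\cdot T_4=-1$ and $T_3\cdot T_4=1/4$. Hence

$$\Delta_{WB}=\ln(s/\mu^2)+D. \tag{4.7}$$

**The $WW$ channel.** Isospin conservation gives

$$T_1\!\cdot\!T_2=\tfrac12C_s-2,\qquad T_3\!\cdot\!T_4=\tfrac12C_s-\tfrac34,\qquad T_1\!\cdot\!T_3+T_1\!\cdot\!T_4=-\tfrac12C_s,$$

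together with $T_2\cdot T_4=T_1\cdot T_3$ and $T_2\cdot T_3=T_1\cdot T_4$.

Let $N=T_1\cdot T_3-T_1\cdot T_4$. In the structure $t^at^b=O_0+O_1$, legs 1 and 3 form a doublet, so $T_1\cdot T_3=-1$ on it. Likewise $T_1\cdot T_4=-1$ on $O_0-O_1$. These two relations give $NO_0=-O_1$ and $NO_1=-2O_0$. Therefore

$$\Delta_{WW}=2\Big(\ln\frac{s}{\mu^2}-i\pi\Big)+S,\qquad S=\tfrac12C_sE+\eta N=\begin{pmatrix}0&-2\eta\\-\eta&E\end{pmatrix}, \tag{4.8}$$

with $E=D+i\pi$.

**Scales $m<\mu<\sqrt s$.** Here the scalars are effectively massless. Their one-particle anomalous dimension is $-(3a_2+a_1)+\gamma_j$ [9]. By Eq. (22) of Becher and Neubert [17], $\Gamma$ changes only by the isospin-diagonal term

$$-(3a_2+a_1)\left[\ln(\mu^2/m^2)+1\right]+2\gamma_j .$$

Thus $\Delta$ is unchanged, and $\mathrm{Re}\,\Omega$ is replaced over the whole range by

$$w(\ell)=\omega-\theta(\ell-\ell_m)\,(\ell-\ell_m+1). \tag{4.9}$$

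The Born amplitude is the same for $\Phi_1$ and $\Phi_2$. Evolving each doublet and projecting with Eq. (2.1) gives the Yukawa factor

$$\mathcal Y=s_\beta^2\exp\Big(-\!\int_{\ell_m}^L\!\gamma_1\,d\ell\Big)+c_\beta^2\exp\Big(-\!\int_{\ell_m}^L\!\gamma_2\,d\ell\Big). \tag{4.10}$$

**Solution.** Since $S$ does not depend on $\mu$, no path ordering is needed. Define

$$\Sigma(\ell)=2\!\int_0^\ell\! d\ell'\,a_2(\ell')(\ell-\ell'),\qquad \tau=2\!\int_0^L\! d\ell\,a_2(\ell),\qquad z=e^{-\Sigma(L)}. \tag{4.11}$$

At fixed coupling, $\Sigma(L)=a_2L^2$ and $\tau=2a_2L$.

Only $O_0$ contributes for $a=b=3$, so we need the first component of $e^{-\tau S}(1,y)^T$. Because $(S-E/2)^2=R^2$ with $R^2=E^2/4+2\eta^2$, this component is

$$F=e^{-\tau E/2}\Big[\cosh\tau R+\Big(\frac E2+2\eta y\Big)\frac{\sinh\tau R}{R}\Big]. \tag{4.12}$$

The four channels then add up to

$$G=\tfrac14\left[1+2z\,e^{-\tau D}+z^2e^{2i\pi\tau}F\right]. \tag{4.13}$$

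The one-loop matchings at $\sqrt s$ and $m$ contain no large logarithm. At $\mu=m_W$, large logarithms appear only multiplied by $\ln(m_V^2/\mu^2)$ [9]. This factor vanishes for $V=W$. For $V=Z$ only the scalars are charged, and they contribute $a_Z\omega\ell_Z/2$ to the amplitude. Altogether,

$$\left|\frac{\mathcal M(\mu=m_W)}{\mathcal M_0}\right|^2=|G|^2\,\mathcal Y^2\exp\Big[a_Z\omega\ell_Z-\int_0^L\!d\ell\,w(\ell)\big(3a_2(\ell)+a_1(\ell)\big)\Big]. \tag{4.14}$$

### C. Real photon radiation

Let $k_T$ be the photon momentum transverse to the $H^+H^-$ axis, and set $\ell=\ln(k_T^2/m_W^2)$. For $k_T\ll m$, the eikonal current gives the emission probability

$$dN=4a\,d\ell\int_{-1}^1\!dc\,\frac{\beta_H^2(1-c^2)}{(1-\beta_H^2c^2)^2}=4a\,\omega\,d\ell .$$

For $m\ll k_T\ll\sqrt s$, the scalar splitting function on the two legs gives

$$dN=4a\,d\ell\int_0^{1-k_T/\sqrt s}\!d\xi\,\frac{2\xi}{1-\xi}=4a\,(L-\ell-2)\,d\ell .$$

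In both ranges, $dN=4a\,w(\ell)\,d\ell$. The transition regions change the integral only by $O(\alpha)$ without a logarithm.

Photons with $k_T<m_W$ cancel the virtual QED evolution below $m_W$, whose exponent is $-4a\omega\int d\ell$. Per unit rapidity the two terms are the same $k_T$ integral, so no term proportional to $\omega$ is left over.

Photons with $k_T>m_W$ receive weak corrections. A photon contributes $\alpha L^2$ only if it is soft, collinear to a scalar and outside the dead cone. One logarithm is lost if it is hard, at wide angle or at the edge of the dead cone. One is also lost if two photons have comparable energies or angles.

At NLL we therefore need two classes of configurations.

**(i) Strongly ordered configurations, with NLL virtual corrections.** Consider the softest photon. The scalar and all photons at smaller angles form a collinear cluster, which acts on this photon as a single line. By charge conservation, all other particles act as one line of opposite charge. This is final-state collinear factorization, which holds to all orders [18].

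The photon is thus emitted by the two-line soft current. The natural scale of this current is $k_T$, and its gauge structure is $g\,t^a$ or $g'Y$ [19]. Its anomalous dimension is the difference between those of the three-line and two-line amplitudes. For a $W^a$ of momentum $k$ and lines $i,j$, it is

$$4a_2\ln\frac{(-s_{ik})(-s_{jk})}{(-s_{ij})\mu^2}-b_2a_2=4a_2\Big[\ln\frac{k_T^2}{\mu^2}-i\pi\Big]-b_2a_2 .$$

For a $B$ it is $-b_1a_1$.

We evolve from $k_T$ to $m_W$ and project onto the photon. The $b_i$ terms again reduce both couplings to $e$, and the charge of the scalar is replaced by

$$Q(\ell)=Y+T^3e^{-\Sigma(\ell)}=\tfrac12\left[1+e^{-\Sigma(\ell)}\right]. \tag{4.15}$$

We have dropped a phase of order $\alpha L$ in the second term. It changes $|Q|^2$ only at order $\alpha^2L^2$.

The generators $T^3$ and $Y$ leave the emitting cluster unchanged, so the step can be repeated. By induction, each photon supplies a factor $Q(\ell)$ multiplying the NLL nonradiative amplitude. Equation (4.15) has the form of the double-logarithmic charge of Ref. [5]. The argument shows that it remains valid at NLL once $\Sigma$ contains the running coupling.

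**(ii) Configurations in which one logarithm is lost.** For these, LL virtual corrections suffice. The large logarithms in $\Gamma$ are logarithms of energies and of small angles. By charge conservation they multiply the Casimirs of single particles and of collinear clusters. These are pure numbers, because each cluster descends from one doublet line.

An $O(1)$ change of an energy or an angle alters $\Gamma$ only by $O(\alpha)$. The LL factors are therefore the same as in case (i). At tree level, $T^3$ and $Y$ commute, so soft neutral bosons are emitted independently without any ordering. Each photon again carries the factor $Q(\ell)$.

It remains to exclude emission collinear to a beam or to another photon. The Born amplitude has no singularity there, since neutral gauge bosons do not couple to each other. A singularity needs a nondiagonal virtual exchange, which is of order $\alpha L$. Its square first enters at order $\alpha^3L^4$, and its interference with the Born term at order $\alpha^2L^2$. Both are beyond NLL.

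The photons are therefore independent at NLL. Summing over their number multiplies Eq. (4.14) by $\exp\big[4a\int_0^L d\ell\,w(\ell)\,Q^2(\ell)\big]$.

### D. Resummed cross section

Combining the virtual and real corrections gives the main result:

$$\boxed{\begin{aligned}&\frac{d\sigma^\lambda_{\rm NLL}}{dx}=K\,\frac{d\sigma^\lambda_{\rm LO}}{dx},\qquad K=|G|^2\,\mathcal Y^2\,e^{X},\\&X=a_Z\omega\ell_Z-\int_0^L\!d\ell\,w(\ell)\Big[3a_2(\ell)+a_1(\ell)-a\big(1+e^{-\Sigma(\ell)}\big)^2\Big].\end{aligned}} \tag{4.16}$$

The factor $K$ does not depend on the photon helicities. At fixed angle and $s\sim m^2$, the polarization asymmetry thus receives no LL or NLL correction at any order. The Higgs sector enters $K$ only through $m$ and the Yukawa factor.

To expand $K$, we use

$$|G|^2=\Big(\frac{1+z}{2}\Big)^4\Big[1+4\tau\,\frac{z^2\eta y-zd}{(1+z)^2}+O(\tau^2)\Big].$$

Write $K=1+\delta_1+\delta_2+\dots$, with the couplings taken at $m_W$. Define $W_n=\int_0^L\ell^nw(\ell)\,d\ell$ and $\gamma_H=s_\beta^2\gamma_1+c_\beta^2\gamma_2$. In particular, $W_0=\omega L-L_m^2/2-L_m$. The one-loop term is

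$$\delta_1=-2a_2L^2+2a_2L(\eta y-d)-(2a_2+a_Z)W_0+a_Z\omega\ell_Z-2\gamma_HL_m . \tag{4.17}$$

The two-loop term is

$$\begin{aligned}\delta_2={}&\tfrac12\delta_1^2+a_2^2\Big[\tfrac12L^4-2\eta yL^3+\tfrac19\big(19L^3-L_m^3\big)\Big]-4aa_2W_2\\&+\Big(\tfrac{19}{2}a_2^2-\tfrac{41}{6}a_1^2\Big)W_1-\tfrac1{36}\big(3a_2^2+a_1^2\big)L_m^3+O(\alpha^2L^2).\end{aligned} \tag{4.18}$$

Exponentiating the NLO result would give only $\delta_1^2/2$, which is already incorrect at order $\alpha^2L^4$. One reason is that the $B$ and $W^3$ components of the incoming photons are suppressed differently. The other is the weak correction to hard photon emission, $-4aa_2W_2$.

Two analytic checks are available:

1. The pure QED logarithms cancel in Eq. (4.17), as the Kinoshita–Lee–Nauenberg theorem requires.
2. For $s\gg m^2$, the first-order term of $G$ is $-a_2L^2-2a_2L(\bar x\ln x+x\ln\bar x)$. The same expression follows from the general one-loop formulas of Ref. [8], which are written in the mass basis.

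### E. Matching and the parent process

Let $\langle\cdots\rangle$ denote the angular average with weight $h_\lambda^2$, and let $\delta_{\rm NLO}$ be the complete relative one-loop correction. We define

$$\sigma_{\rm NLO+NLL}=\sigma_{\rm LO}\,\langle K\rangle\,(1+c),\qquad c=\delta_{\rm NLO}-\langle\delta_1\rangle. \tag{4.19}$$

This is exact at NLO. Since $c$ contains no large logarithm, the LL and NLL terms are preserved.

For $s\gg m^2$, the forward cones $p_T\lesssim m$ lie outside the fixed-angle analysis. They hold a fraction $O(r)$ of the Born rate and are controlled here only at NLO.

The rate for $e^+e^-\to\gamma\gamma\to H^+H^-$ follows by folding Eq. (4.19) with the photon luminosity, as in Ref. [4].

## V. Numerical results and discussion

We take $\alpha^{-1}=137.036$, $m_W=80.385$ GeV, $m_Z=91.1876$ GeV, $m_t=173.21$ GeV and $s_W^2=1-m_W^2/m_Z^2$. Then $a_2=2.605\times10^{-3}$ and $a_Z=1.030\times10^{-3}$.

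Only the top Yukawa coupling is kept, so that $\gamma_2=3a_2m_t^2/(2m_W^2s_\beta^2)$. Its running is beyond NLL and is omitted. The values of $\delta_{\rm NLO}$ are quoted from Ref. [4]. All other numbers were evaluated by hand from the formulas given here.

We consider the $+-$ mode. At 3 TeV it supplies 95% of the unpolarized Born rate for BP1 and 88% for BP4. Using $dx=x\bar x\,|d\eta|$ and integrating by parts, one finds

$$\begin{aligned}I\equiv\int h_{+-}^2\,dx&=\beta_H(1+2r)-4r(1-r)\chi,\\ I\,\langle\eta y\rangle&=\beta_H(1-2r)-4r^2\chi-4rJ,\\ I\,\langle d+\kappa\chi\rangle&=\chi(1-4r^2)-2\beta_H(1-r)-4r(1-r)J,\end{aligned} \tag{5.1}$$

where $J=\chi L_m-\chi^2/2-\pi^2/6-2\,\mathrm{Li}_2(-e^{-\chi})$. For BP2 at 1 TeV this gives $\sigma^{+-}_{\rm LO}=93.01$ fb, in agreement with Ref. [4].

### A. Comparison with the complete one-loop result

**Table I.** One-loop logarithms compared with the complete NLO correction. The last three columns are in percent.

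| Point | $\sqrt s$ (TeV) | $L$ | $L_m$ | $\omega$ | $\langle\eta y\rangle$ | $\langle d\rangle$ | $\langle\delta_1\rangle$ | $\delta_{\rm NLO}$ | $c$ |
|---|---|---|---|---|---|---|---|---|---|
| BP1 | 1.6 | 5.982 | 2.766 | 1.654 | 0.374 | −1.475 | −15.0 | −21.66 | −6.7 |
| BP1 | 3.0 | 7.239 | 4.024 | 2.990 | 0.641 | −1.714 | −24.4 | −31.3 | −6.9 |
| BP2 | 1.0 | 5.042 | 2.773 | 1.661 | 0.376 | −1.477 | −11.9 | −17.97 | −6.0 |
| BP4 | 2.2 | 6.619 | 2.757 | 1.644 | 0.372 | −1.473 | −23.6 | −27.07 | −3.5 |
| BP4 | 3.0 | 7.239 | 3.377 | 2.314 | 0.515 | −1.607 | −29.5 | −32.9 | −3.4 |

If Eq. (4.17) contains all the large logarithms, the remainder $c$ should be nearly independent of energy. Table I confirms this. For BP1, $\delta_{\rm NLO}$ changes by 9.6 percentage points between the two energies, while $c$ changes by 0.2. For BP4 the changes are 5.8 and 0.1 points. No parameter has been adjusted.

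### B. Matched predictions

To average $|G|^2$, we keep the phases $e^{2i\pi\tau}$ and $e^{-i\pi\kappa\tau}$ exactly and expand the rest in $\tau$, using

$$F=1+2\tau\eta y+\tau^2(\eta^2-\eta yE)+\dots$$

The required second moments follow from the trapezoidal rule in $\eta$:

| Case | $\langle\eta^2\rangle$ | $\langle\eta^2y^2\rangle$ | $\langle\eta yd\rangle$ | $\langle d^2\rangle$ |
|---|---|---|---|---|
| The three entries with $r\simeq0.063$ | 0.87 | 0.31 | −0.65 | 2.23 |
| BP1, 3 TeV | 1.67 | 0.90 | −1.40 | 3.12 |
| BP4, 3 TeV | 1.27 | 0.58 | −1.01 | 2.69 |

**Table II.** Matched predictions for opposite photon helicities. Here $\delta=\sigma_{\rm NLO+NLL}/\sigma_{\rm LO}-1$. The last column compares the cross section through NLO with the matched one.

| Point | $\sqrt s$ (TeV) | $\Sigma(L)$ | $\tau$ | $\langle\lvert G\rvert^2\rangle$ | $X$ | $\mathcal Y^2$ | $\langle K\rangle$ | $\delta$ (%) | $\sigma$ (fb) |
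|---|---|---|---|---|---|---|---|---|---|
| BP1 | 1.6 | 0.0917 | 0.0304 | 0.873 | −0.020 | 0.999 | 0.855 | −20.2 ± 0.5 | 28.3 → 28.8 |
| BP1 | 3.0 | 0.1339 | 0.0367 | 0.826 | −0.058 | 0.999 | 0.778 | −27.5 ± 0.7 | 14.3 → 15.1 |
| BP2 | 1.0 | 0.0653 | 0.0257 | 0.914 | −0.011 | 0.976 | 0.882 | −17.1 ± 0.3 | 76.3 → 77.1 |
| BP4 | 2.2 | 0.1121 | 0.0336 | 0.842 | −0.026 | 0.958 | 0.786 | −24.2 ± 0.3 | 13.8 → 14.3 |
| BP4 | 3.0 | 0.1339 | 0.0366 | 0.819 | −0.047 | 0.949 | 0.741 | −28.4 ± 0.3 | 10.8 → 11.5 |

The higher orders increase the cross section at every point in Table II. The increase is about 1% in the short-cascade scenario at 1 TeV. At 3 TeV it is 5.5% in the non-alignment scenario and 6.7% in the low-$m_H$ scenario.

The shifts at 3 TeV are comparable to the whole top-Yukawa logarithm of BP4, which is $-5.4\%$. A fit based on the NLO result alone could therefore mistake them for an effect of the Higgs sector.

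The weak correction to hard photon emission is needed for NLL accuracy. At these energies it is below 0.1%.

The quoted errors are estimates, not bounds. The NLO result does not show how $c$ is shared among the $BB$, $WB$ and $WW$ channels. Assigning it wholly to $BB$ or wholly to $WW$ changes $\delta$ by about $\pm|c|\langle K\rangle\Sigma(L)$, which is the error shown.

Additive matching, $\langle K\rangle+c$, omits the Sudakov suppression of the remainder altogether. At 3 TeV it gives $-29.0\%$ for BP1 and $-29.3\%$ for BP4, still well above the NLO values.

The errors do not include QCD corrections to the top loops or two-loop effects of the quartic couplings. Neither is contained in the NLO result. A 20% change of $y_t^2$, for instance, would move the BP4 entries by about one percentage point.

## VI. Summary and conclusions

The EW prediction for $\gamma\gamma\to H^+H^-$ in the 2HDM has been extended from one loop to all orders at NLL accuracy. Equation (4.16) holds for every Yukawa type with a softly broken $Z_2$ symmetry. It retains the dependence on velocity and angle, and it describes the same photon-inclusive observable as the NLO calculation. Its expansion gives the two-loop terms $\alpha^2L^4$ and $\alpha^2L^3$, which differ from those obtained by exponentiating the one-loop correction.

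The first-order term accounts for the energy dependence of the complete NLO result at the points compared. After matching, the cross sections at 3 TeV rise by 5–7%, several times the estimated ambiguity from the missing gauge logarithms.

This is not a complete two-loop calculation. The full $\alpha^2L^2$ term, the Coulomb region at threshold and the power-suppressed $++$ amplitude at $s\gg m^2$ remain to be computed.
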